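\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\pr}{\partial}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\lap}{\mathcal{L}}
\newcommand{\sub}{\mathcal{S}}

\begin{document}
\title[The K\"ahler affine Schwarz lemma by integration by parts]{The Schwarz lemma for K\"ahler affine metrics by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fox's Schwarz lemma for volume forms on a complete K\"ahler affine manifold is given a short proof that uses no comparison geometry. A dilation and the addition of an affine function reduce it to the case in which the square of the volume form has finite integral, and that case follows from one integration by parts. The lower bound on the K\"ahler affine Ricci tensor assumed in the original statement turns out to be unnecessary: the lower bound on the scalar curvature alone gives the same sharp constant.
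\end{abstract}

\maketitle

\section{Introduction}
Cheng and Yau \cite{Cheng-Yau} showed that a proper convex domain carries a complete K\"ahler affine Einstein metric. The uniqueness of its potential, and its maximality among subsolutions of the associated Monge-Amp\`ere equation, follow from a real analogue of Yau's Schwarz lemma for volume forms \cite{Yau-schwarz, Mok-Yau}. This analogue is the main theorem of Fox's article \cite{Fox}, where it is derived from a distance comparison theorem for Bakry-Emery Ricci tensors.

The point of this note is that no comparison theorem is needed. The natural measure of a K\"ahler affine metric is the square of its Riemannian volume form, and this is exactly the denominator of the ratio to be estimated. The ratio is therefore integrable whenever its numerator is, however the metric behaves at infinity. Convexity allows the numerator to be made integrable at an arbitrarily small cost.

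\subsection{}
Let $M$ be a connected manifold of dimension $m$ with a flat torsion-free connection $\nabla$. Indices refer to local affine coordinates $x^{i}$, repeated indices are summed, and subscripts on a function denote partial derivatives. A smooth Riemannian metric $g$ forms with $\nabla$ a \textbf{K\"ahler affine metric} if $\pr_{k}g_{ij}$ is completely symmetric. It is \textbf{complete} if $g$ is complete. Its \textbf{K\"ahler affine Ricci tensor} and \textbf{K\"ahler affine scalar curvature} are
\[
K_{ij} = -\pr_{i}\pr_{j}\log\det g, \qquad \kappa = g^{ij}K_{ij}.
\]

\begin{theorem}\label{schwarz}
Let $(\nabla, g)$ be a complete K\"ahler affine metric on $M$ with $\kappa \geq -mA$ for a constant $A > 0$. Let $\om$ be a $C^{2}$ volume form such that $\nabla\nabla\log\om$ is positive definite and $\det(\nabla\nabla\log\om^{2}) \geq B\om^{2}$ for a constant $B > 0$. Then
\[
(\om/\vol_{g})^{2} \leq A^{m}/B.
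\]
\end{theorem}

\noindent
Write $\om = \pm e^{\phi/2}\,dx^{1}\wedge\dots\wedge dx^{m}$. The hypotheses on $\om$ become
\begin{equation}\label{subsolution}
(\phi_{ij}) > 0, \qquad \det(\phi_{ij}) \geq Be^{\phi},
\end{equation}
and the conclusion becomes
\begin{equation}\label{conclusion}
Be^{\phi} \leq A^{m}\det g.
\end{equation}

Theorem \ref{schwarz} contains Theorem 1.1 of \cite{Fox}, in which $m = n+1$ and it is assumed in addition that $K_{ij}$ is bounded below by a multiple of $g_{ij}$. The determinant hypothesis is printed there as $2\det\nabla\nabla\log\om \geq B\om^{2}$ and used in the form \eqref{subsolution}. The printed form implies \eqref{subsolution} because $2^{m} \geq 2$, so both readings are covered.

\subsection{}
The first corollary is the application made in \cite[Corollary 1.1]{Fox}. A convex domain is \textbf{proper} if its closure contains no line.

\begin{corollary}\label{maximal}
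Let $\Om \subset \R^{m}$ be a proper convex domain, and let $F \in C^{\infty}(\Om)$ solve $\det(F_{ij}) = e^{2F}$, with $g_{ij} = F_{ij}$ a complete Riemannian metric. Then $G \leq F$ for every convex $G \in C^{2}(\Om)$ with $\det(G_{ij}) \geq e^{2G}$. In particular there is at most one such $F$.
\end{corollary}
\begin{proof}
Here $\kappa = -2m$. Take $\phi = 2G$, $A = 2$, and $B = 2^{m}$.
\end{proof}

\noindent
The case $G = F$ shows that the constant in Theorem \ref{schwarz} is sharp. The second corollary uses the absence of a hypothesis on $K_{ij}$.

\begin{corollary}\label{negative}
The K\"ahler affine scalar curvature of a complete K\"ahler affine metric on a proper convex domain in $\R^{m}$ is negative somewhere.
\end{corollary}
\begin{proof}
In suitable affine coordinates the domain lies in the positive orthant, where $\phi = -2\sum_{i}\log x^{i}$ satisfies \eqref{subsolution} with $B = 2^{m}$. If $\kappa \geq 0$, then \eqref{conclusion} holds for every $A > 0$, which is absurd.
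\end{proof}

\subsection{}
Two proofs of Fox's theorem are available. One passes to the K\"ahler metric on the tube over $M$ and invokes the complex Schwarz lemma of \cite{Mok-Yau}. This route is described in \cite{Fox}, and Yin \cite[Section 7]{Yin} has recently followed it for affine maps between Hessian manifolds. The other, carried out in \cite{Fox}, bounds a Bakry-Emery Ricci tensor from below, applies the comparison theorem of Bakry and Qian \cite{Bakry-Qian} to the distance function, and uses the maximum principle with a cutoff, handling the cut locus by Calabi's method \cite{Calabi}. Both routes require an upper bound for a Laplacian of the distance function, and the Ricci hypothesis serves to supply it; compare \cite{Ni}. Below, the only facts used about the distance are that it is $1$-Lipschitz and that closed balls are compact.

The ingredients have the following sources. Lemma \ref{convex} is a theorem of Shima and Yagi \cite[Theorem 2.1]{Shima-Yagi}; a proof is included to make the argument self-contained. Lemma \ref{finite} uses two devices familiar from Ahlfors's proof of the Schwarz lemma \cite{Ahlfors}, namely shrinking the domain and comparing with an explicit function that blows up at the boundary. The symmetry \eqref{parts} of the operator $g^{ij}\pr_{i}\pr_{j}$ and the use of the arithmetic-geometric mean inequality in \eqref{inequality} are as in \cite{Fox}. The cutoff computation \eqref{cutoff} is the standard one behind Yau's $L^{2}$ Liouville theorem \cite{Yau-function}, and integral methods were applied to holomorphic mappings by Li and Yau \cite{Li-Yau}. What appears to be new is the combination of the reduction to finite mass with the cancellation \eqref{cancel}, and the resulting removal of the Ricci hypothesis.

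\section{Convexity of the universal cover}

\begin{lemma}[Shima and Yagi]\label{convex}
A simply connected manifold $M$ with a complete K\"ahler affine metric is affinely diffeomorphic to a convex domain in $\R^{m}$.
\end{lemma}
\begin{proof}
Integrating a parallel coframe gives an affine local diffeomorphism $x: M \to \R^{m}$. The one-forms $g_{ij}dx^{j}$ are closed, so they equal $dy_{i}$ for functions $y_{i}$ on $M$. Call a continuous path $\gamma:[0,1] \to M$ a \textbf{segment} if $x\circ\gamma$ is an affine function of $t$. The segments are the geodesics of $\nabla$. Since the $\dot{x}^{i}$ are constant along a segment from $p$ to $q$, its energy is
\begin{equation}\label{energy}
\int_{0}^{1}|\dot{\gamma}|_{g}^{2}\,dt = \int_{0}^{1}\dot{x}^{i}\dot{y}_{i}\,dt = \big(x^{i}(q) - x^{i}(p)\big)\big(y_{i}(q) - y_{i}(p)\big).
\end{equation}

Fix $p$ and let $U$ be the set of endpoints of segments starting at $p$. It is the image of the exponential map of $\nabla$ at $p$. This map has open domain and is a local diffeomorphism, because $x(\exp_{p}\xi) = x(p) + dx(\xi)$. So $U$ is open.

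Now let $\gamma_{k}$ be segments from $p$ to points $q_{k} \to q$. By \eqref{energy} their energies are bounded, so they are equicontinuous and stay in a closed ball, which is compact by completeness. A subsequence converges uniformly, and its limit is a segment from $p$ to $q$. So $U$ is closed, and $U = M$.

Thus any two points are joined by a segment, and $x(M)$ is convex. A segment whose endpoints have the same image under $x$ is constant, so $x$ is injective.
\end{proof}

\section{Subsolutions of finite mass}
Let $\Om \subset \R^{m}$ be a convex domain containing the origin, and let $\sub$ be the set of functions in $C^{2}(\Om)$ that satisfy \eqref{subsolution}. No metric on $\Om$ is involved in this section.

\begin{lemma}\label{finite}
For each $\phi \in \sub$ there are functions $\psi \in \sub$ with $\int_{\Om}e^{\psi}\,dx < \infty$ and with $\psi(0)$ arbitrarily close to $\phi(0)$.
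\end{lemma}
\begin{proof}
For $0 < \la < 1$, the function $\phi^{\la}(x) = \phi(\la x) + 2m\log\la$ belongs to $\sub$. If $\Om$ is bounded, then $\phi^{\la}$ is bounded and already serves. In general, the first step is to show that $\phi^{\la}$ is bounded above.

Let $Q = [-\pi/2, \pi/2]^{m}$, choose $\rho > 0$ with $\rho Q \subset \Om$, and put $s = (1-\la)\rho$. Fix $x \in \Om$. By convexity $\la x + sQ \subset \Om$, so
\[
f(t) = e^{\phi(\la x + st)}\prod_{i}\cos^{2}t^{i}
\]
is defined and continuous on $Q$. It vanishes on $\pr Q$, so it has an interior maximum. There the Hessian of $\log f$ is nonpositive, that is, $s^{2}(\phi_{ij}) \leq 2\operatorname{diag}(\sec^{2}t^{i})$. Taking determinants and using \eqref{subsolution} gives $Bs^{2m}f \leq 2^{m}$ at that point. Hence $e^{\phi(\la x)} = f(0) \leq 2^{m}/(Bs^{2m})$, and so $\phi^{\la} \leq C$ on $\Om$ for some constant $C$.

Let $T$ be the affine function tangent to $\phi^{\la}$ at the origin. The convex function $\phi^{\la} - T$ vanishes at the origin and is positive elsewhere. It is therefore at least $c|x|$ where $|x| \geq \rho$, with $c\rho > 0$ its minimum on the sphere $|x| = \rho$. The affine function $\ell = C - T \geq \phi^{\la} - T$ is thus nonnegative on $\Om$ and at least $c|x|$ where $|x| \geq \rho$. For $\epsilon > 0$ put
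\[
\psi = \phi^{\la} - \epsilon\ell.
\]
Since $\psi$ has the same Hessian as $\phi^{\la}$ and $\psi \leq \phi^{\la}$, it belongs to $\sub$. Since $\psi \leq C - \epsilon\ell$, the function $e^{\psi}$ is integrable. Finally, $\psi(0) = \phi(0) + 2m\log\la - \epsilon\ell(0)$, so it suffices to take $\la$ near $1$ and then $\epsilon$ small.
\end{proof}

\section{The Schwarz lemma}

\begin{proof}[Proof of Theorem \ref{schwarz}]
The hypotheses lift to the universal cover. By Lemma \ref{convex} it can be assumed that $M$ is a convex domain $\Om \subset \R^{m}$, and after a translation it suffices to prove \eqref{conclusion} at the origin. By Lemma \ref{finite} it can be assumed further that $\int_{\Om}e^{\phi}\,dx < \infty$.

Put $\lap = g^{ij}\pr_{i}\pr_{j}$ and $d\mu = \det g\,dx$. The symmetry of $\pr_{k}g_{ij}$ gives
\[
\pr_{i}(g^{ij}\det g) = (g^{ij}g^{pq} - g^{ip}g^{jq})(\pr_{i}g_{pq})\det g = 0.
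\]
Hence, for $w \in C^{2}(\Om)$ and a compactly supported Lipschitz function $f$,
\begin{equation}\label{parts}
\int f\,\lap w\,d\mu = -\int\langle df, dw\rangle_{g}\,d\mu.
\end{equation}

Define $w$ by $e^{w} = BA^{-m}e^{\phi}/\det g$. It must be shown that $v = \max\{w, 0\}$ vanishes. By the arithmetic-geometric mean inequality, \eqref{subsolution}, and the bound on $\kappa$,
\begin{equation}\label{inequality}
\lap w = g^{ij}\phi_{ij} + \kappa \geq m\left(\frac{\det(\phi_{ij})}{\det g}\right)^{1/m} - mA \geq mA(e^{w/m} - 1) \geq Aw.
\end{equation}
Moreover $v^{2} \leq e^{w}$, so
\begin{equation}\label{cancel}
\int v^{2}\,d\mu \leq \int e^{w}\det g\,dx = BA^{-m}\int e^{\phi}\,dx < \infty.
\end{equation}

Let $r$ be the $g$-distance from the origin and let $\eta = \max\{1 - r/R, 0\}$ for $R > 0$. By completeness $\eta$ has compact support, and $|d\eta|_{g} \leq 1/R$ almost everywhere. Multiply \eqref{inequality} by $f = \eta^{2}v$ and apply \eqref{parts}. Since $dv = dw$ where $w > 0$, and $dv = 0$ almost everywhere on the complement,
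\begin{equation}\label{cutoff}
\begin{split}
A\int\eta^{2}v^{2}\,d\mu &\leq -\int\langle d(\eta^{2}v), dv\rangle_{g}\,d\mu \\
&= \int\left(v^{2}|d\eta|_{g}^{2} - |d(\eta v)|_{g}^{2}\right)d\mu \leq \frac{1}{R^{2}}\int v^{2}\,d\mu.
\end{split}
\end{equation}
As $R \to \infty$, the function $\eta$ increases to $1$, and the right side tends to $0$ by \eqref{cancel}. Hence $\int v^{2}\,d\mu = 0$. As $v$ is continuous, it vanishes identically.
\end{proof}

\end{document}
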